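# Large symmetry groups of very exotic spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct large compact groups of diffeomorphisms of homotopy spheres that bound no parallelizable manifold. For infinitely many $n$, some such $n$-sphere has degree of symmetry greater than $n^{3/4}$ and an effective torus action of rank $\sqrt{n/2}-1$. For each odd prime $p$, we show that the largest $p$-rank of symmetry of a sphere with nonzero $p$-primary class in the cokernel of $J$ grows linearly with the dimension. All of the actions are topologically linear.

## 1. Introduction

### 1.1. Overview

The *degree of symmetry* of a closed smooth manifold is the largest dimension of a compact Lie group acting smoothly and effectively on it. W.-Y. Hsiang and W.-C. Hsiang [Hsi67, HH69] showed that this invariant separates the standard sphere from exotic ones. Some exotic spheres are still highly symmetric: the Kervaire sphere of dimension $n$ has degree of symmetry about $n^2/8$.

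The situation is different for *very exotic* spheres, those that bound no parallelizable manifold. Straume [Str94] proved an upper bound for their degree of symmetry that is linear in $n$. Lawson–Yau [LY74] showed that no nonabelian connected group acts effectively on a sphere that does not bound a spin manifold. These results leave open the following problem.

> How fast can the symmetry groups of very exotic $n$-spheres grow with $n$?

Existence results have mostly concerned small groups; see [Bre67, Sch85] for the classical ones. Bauer–Quigley [BaQ26] found infinite families with free actions of $S^1$ and $S^3$. Botvinnik–Quigley [BoQ23] obtained an action of a rank two torus on a very exotic $21$-sphere. They also showed that $d$-fold iterated complex Mahowald invariants give actions of rank $d$. Kuhn–Quigley–Wang [KQW26] constructed $C_p$-actions on the spheres of the $\beta$-family, and on almost all members of any periodic family. We know of no lower bound in the literature that grows like a power of $n$.

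In this paper we prove such bounds. For elementary abelian $p$-groups with $p$ odd, they determine the order of growth.

### 1.2. The main results

Fix an odd prime $p$. Each $p$-primary element $x$ of the stable $n$-stem, $n\ge5$, determines a homotopy sphere $\Sigma_x$ (Construction 2.3.1). It is very exotic exactly when $x$ is not in the image of $J$.

Our first result concerns connected groups.

**Theorem** (Theorem 4.1.1 and Corollary 4.1.2). *Let $p\ge7$, $k=p^2-p-1$ and $n=2k^2$. The $n$-sphere $\Sigma_{\beta_1^k}$ is very exotic and admits a smooth effective action of $Sp(p-2)^{p+1}$. This group has rank $\sqrt{n/2}-1$ and dimension $(2^{1/4}-o(1))\,n^{3/4}$.*

The *$p$-rank of symmetry* of a manifold is the largest $r$ such that $(C_p)^r$ acts smoothly and effectively on it. A homotopy sphere of order prime to $p$ inherits every orientation-preserving linear action of a $p$-group, by connected sum along a free orbit. The question is therefore about $p$-primary spheres.

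**Theorem** (Theorem 4.2.1). *Let $p\ge5$, $t\ge1$ and $n=2t(p^2-1)-2p$. The very exotic $n$-sphere $\Sigma_{\beta_t}$ has $p$-rank of symmetry at least $\lfloor n/2p^2\rfloor$.*

Let $R_p(n)$ be the largest $p$-rank of symmetry of a homotopy sphere of dimension at most $n$ whose class in $\operatorname{coker}J$ has nonzero $p$-primary component.

**Theorem** (Corollary 4.3.2). *For every odd prime $p$ there is an $\varepsilon>0$ such that*
$$\varepsilon n\le R_p(n)\le (n+1)/2$$
*for all large $n$. If $p\ge5$, any $\varepsilon<1/2p^2$ will do.*

The upper bound here is P. A. Smith's.

### 1.3. Constructing the actions

We start with a linear action on a sphere. We change the smooth structure on a compact part of the space of free orbits, and pull the new structure back. This kind of construction is classical; compare Bredon [Bre67] and Brumfiel [Bru71]. It reduces our problem to factoring $x$ stably through a map $c_W$, the *orbit collapse* of a representation $W$.

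Orbit collapses are compatible with smash products. A long nonzero product in the stable stems therefore gives an action of a long product of groups, provided that the representations are small enough to fit. We find factorizations of $\beta_1$ and $v_2$ in which the dimension of the representation exceeds the degree of the class by only $2$.

Products alone give groups of dimension about $\sqrt n$. To reach $n^{3/4}$ we show that, for $m<p$, the orbit collapse for $Sp(m)$ is the $m$th symmetric power of the one for $Sp(1)$. This allows us to replace $Sp(1)^m$ by $Sp(m)$. The cell structure we use is modelled on the filtration of Stiefel manifolds [Mil85]. The use of symmetric powers below the prime is familiar from Cohen–Neisendorfer [CN84].

### 1.4. Future work

For connected groups we do not determine the order of growth. There remains a gap between $n^{3/4}$ and Straume's linear bound. We also do not determine the best constant for $R_p(n)$. Our results do not decide whether every exotic sphere admits a circle action.

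### 1.5. Organization of the paper

In Section 2 we prove a stable homotopy criterion for the existence of an action. In Section 3 we study the orbit collapses for $Sp(1)$, $Sp(m)$ and $C_p$. In Section 4 we apply these results to powers of $\beta_1$, to the $\beta$-family, and to general periodic families.

### 1.6. Conventions and notation

Throughout, $p$ is an odd prime and $q=2p-2$. Spectra and stable maps are $p$-local, and we do not distinguish a pointed space from its suspension spectrum. Cohomology has coefficients in $\mathbb F_p$. We use the following notation.

| Symbol | Meaning |
|---|---|
| $\pi_n$ | the $p$-local stable $n$-stem |
| $\Theta_n\cong\pi_n(\mathrm{Top}/O)$ | the group of homotopy $n$-spheres, $n\ge5$ [KM63, KS77] |
| $F$, $SF$ | the stable self-equivalences of spheres, and those of degree one |
| $S^W$, $S(W)$ | the one-point compactification and the unit sphere of an orthogonal representation |
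| $L^b$, $L_a^b$ | the $b$-skeleton of $BC_p$, and the stunted lens spectrum with cells in dimensions $a,\dots,b$ |

We recall the following from [Rav86]. The class $\alpha_1\in\pi_{q-1}$ is detected by $P^1$. The first nonzero stem of positive even degree is $\pi_{pq-2}=\mathbb Z/p\{\beta_1\}$. The $p$-primary image of $J$ is zero in even degrees.

## 2. Free orbits and smoothings

Throughout this section, $G$ is a compact Lie group.

### 2.1. The orbit collapse

**Definition 2.1.1.** Let $W$ be an orthogonal representation of $G$, and let $W^\circ\subset W$ be the open set of points with trivial isotropy. We say that $W$ is *generically free* if $W^\circ\neq\emptyset$. In that case, let $X(W)$ be the one-point compactification of $W^\circ/G$. The *orbit collapse*
$$c_W\colon S^W\to X(W)$$
sends a point of $W^\circ$ to its orbit, and every other point to $\infty$.

By equivariant triangulation [Ill83], $X(W)$ is a finite CW complex.

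**Definition 2.1.2.** Let $E$ be a spectrum. A class $x\colon S^a\to E$ is *divisible by $c_W$* if it factors through the stable map $\Sigma^{a-\dim W}c_W$.

**Lemma 2.1.3.** *Divisibility by $c_W$ is preserved by postcomposition and by smash product with any class. If $x_i$ is divisible by $c_{W_i}$ for a representation $W_i$ of $G_i$, $i=1,2$, then $x_1\wedge x_2$ is divisible by $c_{W_1\oplus W_2}$, where the group is $G_1\times G_2$.*

*Proof.* The first statement is clear. For the second, $(W_1\oplus W_2)^\circ=W_1^\circ\times W_2^\circ$, so $c_{W_1\oplus W_2}=c_{W_1}\wedge c_{W_2}$. ∎

**Remark 2.1.4.** Suppose that $G\neq1$ acts freely on $S(W)$, with orbit map $h\colon S(W)\to S(W)/G$. Then $X(W)=\Sigma(S(W)/G)_+$. The composite of $c_W$ with the projection to $\Sigma(S(W)/G)$ is $\pm\Sigma h$. Hence any class that factors stably through a suspension of $h$ is divisible by $c_W$.

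### 2.2. Pulling back a smoothing

We use smoothing theory in the following form.

**Theorem 2.2.1** (Kirby–Siebenmann [KS77, Essay IV]). *Let $M$ be a smooth manifold without boundary of dimension at least $5$, and let $C\subset M$ be closed. Consider the smooth structures on $M$ that agree with the given one near $C$. Their concordance classes relative to $C$ correspond bijectively to relative homotopy classes of maps $M\to\mathrm{Top}/O$ that are constant at the base point near $C$. The bijection is natural for open embeddings and for products with Euclidean spaces.*

**Proposition 2.2.2.** *Let $V$ be generically free of dimension $n$, with $n-\dim G\ge5$. Let $\varphi\colon X(V)\to\mathrm{Top}/O$ be a pointed map. Then the homotopy sphere $[\varphi\circ c_V]\in\Theta_n$ admits a smooth effective $G$-action that is equivariantly homeomorphic to $S^V$.*

*Proof.* Write $\pi\colon P\to Q$ for the principal bundle $V^\circ\to V^\circ/G$. After a homotopy, $\varphi$ is constant near $\infty$. Choose a closed set $C\subset Q$, with relatively compact complement, near which $\varphi$ is constant. Let $Q'$ be the smoothing of $Q$ relative to $C$ that is classified by $\varphi$.

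We first lift this smoothing to $P$. Let $E$ be a Stiefel manifold with a free $G$-action, so highly connected that $P=u^*E$ for a smooth map $u\colon Q\to B=E/G$. Choose a homotopy $H$, constant near $C$, from $u$ to a map $u'$ that is smooth on $Q'$. Then $P'=(u')^*E$ is a smooth principal bundle over $Q'$. There is an isomorphism of topological principal bundles $H^*E\cong P\times[0,1]$ that is the identity at time $0$ and near $C$. At time $1$ it identifies $P'$ with a $G$-invariant smoothing of $P$, which is standard near $\pi^{-1}C$.

We claim that this smoothing is classified by $\varphi\circ\pi$. Embed $E$ fibrewise in $B\times\mathbb R^N$. The vertical tangent bundle of a principal bundle is trivial, so the fibrewise normal bundle is trivial for large $N$. A fibrewise tubular neighborhood gives a smooth open embedding $E\times\mathbb R^d\to B\times\mathbb R^N$ over $B$. Pulling back along $H$, we obtain a topological open embedding
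$$P\times[0,1]\times\mathbb R^d\longrightarrow Q'\times[0,1]\times\mathbb R^N.$$
The smooth structure induced on the source is a concordance of smoothings of $P\times\mathbb R^d$, relative to $\pi^{-1}C\times\mathbb R^d$.

At time $1$ this structure is $P'\times\mathbb R^d$. At time $0$ it is the restriction of $Q'\times\mathbb R^N$ along an open embedding $P\times\mathbb R^d\to Q\times\mathbb R^N$ over $Q$, and this embedding is smooth for the original structures. The claim now follows from the naturality in Theorem 2.2.1.

The structures $P$ and $P'$ agree outside a compact invariant subset of $P$. We can therefore extend $P'$ by the standard structure to a smoothing of $S^V$ on which $G$ acts smoothly. By naturality again, this smoothing is classified by the extension of $\varphi\circ\pi$ by the base point, which is $\varphi\circ c_V$. The action has a free orbit, so it is effective. ∎

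### 2.3. From cohomotopy to homotopy spheres

We need Sullivan's odd-primary splitting [MM79, Chapters 4 and 5]. There is an equivalence of spaces
$$SF_{(p)}\simeq J_p\times\operatorname{Cok}J_p$$
in which $\pi_*J_p$ is the $p$-primary image of $J$. Moreover, the composite $\operatorname{Cok}J_p\to SF_{(p)}\to(F/\mathrm{Top})_{(p)}$ is null.

**Construction 2.3.1.** By the fibre sequence $\mathrm{Top}/O\to F/O\to F/\mathrm{Top}$, the map $\operatorname{Cok}J_p\to(F/O)_{(p)}$ lifts to $(\mathrm{Top}/O)_{(p)}$. This last space is a factor of $\mathrm{Top}/O$, whose homotopy groups are finite. Fix a lift, and let $\theta$ be the composite
$$\Omega^\infty_0S^0_{(p)}\simeq SF_{(p)}\to\operatorname{Cok}J_p\to(\mathrm{Top}/O)_{(p)}\to\mathrm{Top}/O.$$
For $x\in\pi_n$ with $n\ge5$, define $\Sigma_x=\theta_*x\in\Theta_n$.

By construction, $\Sigma_x$ and $x$ have the same image in $\pi_n(F/O)$. The kernel of $\Theta_n\to\pi_n(F/O)$ is $bP_{n+1}$, and the kernel of $\pi_nF\to\pi_n(F/O)$ is the image of $J$. Thus $\Sigma_x$ is very exotic if and only if $x\notin\operatorname{im}J$. For even $n$ this just means $x\ne0$.

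We can now state the criterion used in the rest of the paper.

**Theorem 2.3.2.** *Let $x\in\pi_n$ be divisible by $c_W$, where $\dim W\le n$ and $n-\dim G\ge5$. Then $\Sigma_x$ admits a smooth effective $G$-action that is equivariantly homeomorphic to $S^V$, where $V=W\oplus\mathbb R^{n-\dim W}$.*

*Proof.* We have $c_V=\Sigma^{n-\dim W}c_W$, so $x=f\circ c_V$ for a stable map $f\colon X(V)\to S^0$. Since $X(V)$ is connected, $f$ is adjoint to a map $\hat f\colon X(V)\to\Omega_0^\infty S^0_{(p)}$. Apply Proposition 2.2.2 to $\varphi=\theta\circ\hat f$. ∎

## 3. Factoring through orbit collapses

### 3.1. The case of $Sp(1)$

**Notation 3.1.1.** Put $l=p(p-1)/2$, so that $4l=pq$. For $1\le m\le l$, let $W_m$ be the space of $l\times m$ quaternionic matrices, with $Sp(m)$ acting by right multiplication. It has dimension $mpq$, and $W_m^\circ$ consists of the matrices of rank $m$. We write $X_m=X(W_m)$ and $c_m=c_{W_m}$.

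The next lemma is a form of Toda's description of $\beta_1$ as the $p$-fold bracket of $\alpha_1$.

**Lemma 3.1.2.** *There is a stable map $f\colon X_1\to S^2$ with $f\circ c_1=\beta_1$.*

*Proof.* Consider the stable map
$$\mathbb{HP}^{(p-1)/2}\to S^q\xrightarrow{\alpha_1}S^1,$$
where the first map collapses onto the top cell. The obstructions to extending it over $\mathbb{HP}^{l-1}$ lie in the groups $\pi_{4i-2}$ with $0<4i-2<pq-2$. These groups vanish, so there is an extension $g$.

Let $h\colon S^{4l-1}\to\mathbb{HP}^{l-1}$ be the Hopf map, and suppose that $g\circ h=0$. Then $g$ extends over $\mathbb{HP}^l$. In the cofibre of this extension, $P^1$ sends the bottom class $\iota$ to a unit multiple of $\Sigma y^{(p-1)/2}$, where $y\in H^4(\mathbb{HP}^l)$ restricts to the square of a generator of $H^2(\mathbb{CP}^{2l+1})$. We have $P^1y^i=2i\,y^{i+(p-1)/2}$, and hence
$$P^1y^{a(p-1)/2}=-a\,y^{(a+1)(p-1)/2}.$$
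It follows that $(P^1)^p\iota$ is a unit multiple of $(p-1)!\,\Sigma y^l\neq0$. This contradicts the Adem relation $(P^1)^p=0$.

Therefore $g\circ h$ generates $\pi_{pq-2}$. Rescale $g$ and apply Remark 2.1.4. ∎

### 3.2. The case of $Sp(m)$

The proper map $A\mapsto AA^*$ identifies $W_m/Sp(m)$ with the space of positive semidefinite Hermitian $l\times l$ matrices of rank at most $m$. Thus $X_m$ is the one-point compactification of the space $Y_m$ of those of rank exactly $m$.

Addition of positive semidefinite matrices is proper, and rank is subadditive. Addition therefore induces a pointed map
$$\mu\colon X_1^{\wedge m}\to X_m,$$
which sends a sum of rank less than $m$ to the base point. This map is invariant under the symmetric group $\mathfrak S_m$. If $A$ has columns $v_1,\dots,v_m$, then $AA^*=\sum v_sv_s^*$. Hence
$$\mu\circ c_1^{\wedge m}=c_m.\tag{3.2.1}$$

**Lemma 3.2.2.** *If $m<p$, then $\mu^*$ maps $\tilde H^*(X_m)$ isomorphically onto the $\mathfrak S_m$-invariants of $\tilde H^*(X_1^{\wedge m})$.*

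*Proof.* For $1\le i\le l$, let $e_i\subset\mathbb H^l$ be the set of vectors whose $i$th entry is real and positive and whose later entries are zero. Then $e_i\cong\mathbb R^{4i-3}$.

Every $M\in Y_m$ has a unique Cholesky decomposition
$$M=v_1v_1^*+\dots+v_mv_m^*,\qquad v_s\in e_{i_s},\quad i_1<\dots<i_m.$$
Indeed, $i_m$ must be the largest $i$ with $M_{ii}\ne0$, and $v_m$ must be the $i$th column of $M$ divided by $\sqrt{M_{ii}}$. The Schur complement $M-v_mv_m^*$ is positive semidefinite of rank $m-1$ and involves only the first $i_m-1$ coordinates. So we may continue by induction.

Let $e_I\subset Y_m$ be the set of matrices with index sequence $I=(i_1,\dots,i_m)$. The formulas above are continuous on $e_I$, so $\mu$ restricts to a homeomorphism $\prod_s e_{i_s}\to e_I$. In particular $e_I\cong\mathbb R^{4|I|-3m}$, where $|I|=\sum i_s$.

The sequence $I$ is the Schubert symbol of the image of $M$ in the quaternionic Grassmannian. The unions $\bigcup_{|I|\le d}e_I$ are therefore closed in $Y_m$. They give a filtration of $X_m$ whose $d$th quotient is a wedge of spheres of dimension $4d-3m$, indexed by the increasing sequences of sum $d$. These dimensions all have the same parity, so the connecting maps in compactly supported cohomology vanish. Thus $\tilde H^{4d-3m}(X_m)$ is the cohomology of the $d$th quotient, and $\tilde H^*(X_m)$ has dimension $\binom lm$.

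The space $X_1^{\wedge m}$ has a similar filtration, with spheres indexed by all sequences of sum $d$. Suppose that vectors $v_s\in e_{i_s}$ are independent. Then the Schubert symbol of their span is termwise at most the nondecreasing rearrangement of $(i_s)$. So $\mu$ preserves the filtrations. On each quotient, it restricts to a homeomorphism from the subwedge indexed by increasing sequences. It follows that $\mu^*$ is injective.

Its image lies in the invariants. Since $\tilde H^*(X_1)$ has dimension $l$ and is concentrated in odd degrees, the invariants form its $m$th exterior power. This also has dimension $\binom lm$. ∎

**Proposition 3.2.3.** *If $1\le m<p$, then $\beta_1^m$ is divisible by $c_m$.*

*Proof.* Put $Z=X_1^{\wedge m}$. The stable self-map $\epsilon=\frac1{m!}\sum_{\sigma\in\mathfrak S_m}\sigma$ of $Z$ is idempotent. Split it as $\epsilon=j\circ s$, where $j\colon Z'\to Z$ is the inclusion of a retract. By Lemma 3.2.2, the map $\mu j\colon Z'\to X_m$ is a cohomology isomorphism of finite $p$-local spectra. It is therefore an equivalence. Also $\mu=\mu\epsilon=(\mu j)s$.

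Let $f$ be as in Lemma 3.1.2, and put $g=f^{\wedge m}\colon Z\to S^{2m}$. Every permutation acts on $(S^2)^{\wedge m}$ with degree one, so $g\sigma=g$ for all $\sigma$. Hence
$$g=g\epsilon=gj\,(\mu j)^{-1}\mu.$$
Composing with $c_1^{\wedge m}$ and using (3.2.1), we obtain $\beta_1^m=gj\,(\mu j)^{-1}c_m$. ∎

### 3.3. The case of $C_p$

Let $\lambda$ be the standard one-dimensional complex representation of $C_p$. The orbit map $h\colon S(b\lambda)\to L^{2b-1}$ is the attaching map of the $2b$-cell of $BC_p$.

For $p\ge5$, let $V(1)$ be the Smith–Toda complex, with cells in dimensions $0,1,2p-1,2p$. We use the following results of Toda [Tod71]; see also [Rav86].

- The spectrum $V(1)$ has a unital multiplication.
- For $0<i\le(p+1)q$, the group $\pi_iV(1)$ is zero unless $i$ is one of
$$q-1,\quad pq-2,\quad pq-1,\quad (p+1)q-3,\quad (p+1)q.$$
In these degrees it is $\mathbb Z/p$.
- The generators in degrees $q-1$ and $pq-1$ are detected by $P^1$ and $P^p$, acting on the bottom class of the mapping cone. The generator in degree $(p+1)q=2p^2-2$ is $v_2$.

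**Proposition 3.3.1.** *For $p\ge5$, the class $v_2\in\pi_{2p^2-2}V(1)$ is divisible by $c_{p^2\lambda}$.*

*Proof.* Write $H^*(BC_p)=E(u)\otimes\mathbb F_p[z]$ with $|u|=1$. Let $B$ be the stable summand of $BC_p$ that carries $u$ [Hol72]. It has one cell in each dimension $1+iq$ and $2+iq$, for $i\ge0$.

Let $\iota$ be the bottom class of $\Sigma V(1)$. We construct a map $g$ from the skeleta of $B$ to $\Sigma V(1)$ with $g^*\iota=u$. On the $2$-skeleton, take the inclusion of the Moore spectrum.

For $d>2$, the obstruction to extending over the $d$-cell is a class $o\in\pi_{d-2}V(1)$. Here $d-2$ is congruent to $-1$ or $0$ modulo $q$. If $d<2p^2$, the only cases to consider are therefore $d=q+1$ and $d=pq+1$.

In either case, $g$ extends to a map $B^{(d)}\to\Sigma V(1)\cup_oe^d$ of degree one on the $d$-cell. If $o\neq0$, it follows that $P^1u\ne0$ or $P^pu\ne0$. Both classes vanish by instability in $BC_p$. So $o=0$, and $g$ extends over the $(2p^2-1)$-skeleton.

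For $d=2p^2$ the obstruction is nonzero. This is because the Milnor primitive satisfies $Q_2u=z^{p^2}\neq0$, whereas $Q_2\iota=0$ for degree reasons. Thus $o$ is a unit multiple of $v_2$.

Finally, choose a cellular model $\rho\colon BC_p\to B$ for the projection. It has unit degree on the $2p^2$-cell. Hence $g\circ\rho\circ h$ is a unit multiple of $\Sigma v_2$, and Remark 2.1.4 applies. ∎

If we give up control of the representation, there is a much more general statement. Its proof combines the Kahn–Priddy theorem with James periodicity, as in [KQW26, Section 9].

**Proposition 3.3.2.** *Let $p$ be odd and let $R$ be a finite spectrum. If $a$ is sufficiently large, then every $y\in\pi_aR$ is divisible by $c_{b\lambda}$ for some $b$.*

*Proof.* For large $a$, the spectrum $\Sigma^aDR$ is the suspension spectrum of a connected finite complex. The Kahn–Priddy theorem [KP78] says that every map from such a spectrum to $S^0$ lifts through the transfer $L_0^\infty\to S^0$. We apply this to the dual of $y$.

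The cofibre of the transfer is $\Sigma L_{-1}^\infty$. By compactness, the composite
$$\Sigma^aDR\to S^0\to\Sigma L_{-1}^m$$
is null for some $m$. The dual of $S^0\to\Sigma L_{-1}^m$ is the collapse $L_{-m-1}^0\to S^0$ onto the top cell. Therefore
$$\Sigma^aL_{-m-1}^0\to S^a\xrightarrow{y}R$$
is null.

If $b$ is a large power of $p$, James periodicity gives $\Sigma^{2b}L_{-m-1}^0\simeq L_{2b-m-1}^{2b}$. So $y$ vanishes on the corresponding suspension of the collapse $L^{2b}\to S^{2b}$. The next map in this cofibre sequence is $\pm\Sigma h$. Hence $y$ factors through a suspension of $h$, and Remark 2.1.4 applies. ∎

## 4. Applications

### 4.1. Example: powers of $\beta_1$

**Theorem 4.1.1.** *Let $p$ be odd and $2\le k\le p(p-1)$. Write $k-1=m_1+\dots+m_s$ with $1\le m_i<p$. Then $\Sigma_{\beta_1^k}$ admits a smooth, effective, topologically linear action of $G=Sp(m_1)\times\dots\times Sp(m_s)$.*

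*Proof.* Put $W=W_{m_1}\oplus\dots\oplus W_{m_s}$ and $n=k(pq-2)$. By Proposition 3.2.3 and Lemma 2.1.3, the class $\beta_1^k$ is divisible by $c_W$. We have
$$n-\dim W=k(pq-2)-(k-1)pq=pq-2k\ge0.$$
Since $\dim Sp(m)=m(2m+1)$, we also have
$$n-\dim G\ge(k-1)(pq-2p+1)\ge7.$$
Now apply Theorem 2.3.2. ∎

**Corollary 4.1.2.** *Let $p\ge7$, $k=p^2-p-1$ and $n=2k^2$. There is a very exotic $n$-sphere with a smooth effective action of $Sp(p-2)^{p+1}$. If $p\ge11$, its degree of symmetry exceeds $n^{3/4}$.*

*Let $N(n)$ be the largest degree of symmetry of a very exotic sphere of dimension at most $n$, and let $T(n)$ be the largest rank of a torus acting smoothly and effectively on one. Then*
$$\liminf_{n\to\infty}\frac{N(n)}{n^{3/4}}\ge2^{1/4},\qquad \liminf_{n\to\infty}\frac{T(n)}{n^{1/2}}\ge2^{-1/2}.$$

*Proof.* Lee and Ravenel [LR94] proved that $\beta_1^{p^2-p-1}\ne0$ for $p\ge7$. Since $pq-2=2k$, this class lies in the even stem $2k^2$. So $\Sigma_{\beta_1^k}$ is very exotic.

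We have $k-1=(p+1)(p-2)$, so Theorem 4.1.1 gives the action. The group has rank $k-1$ and dimension $(k-1)(2p-3)$. As $\sqrt k<p-\tfrac12$, we obtain
$$\frac{(k-1)(2p-3)}{n^{3/4}}>2^{1/4}\Bigl(1-\frac1k\Bigr)\frac{2p-3}{2p-1}.$$
The right side increases to $2^{1/4}$, and it exceeds $1$ at $p=11$. The two limits follow because the ratio of consecutive primes tends to $1$. ∎

**Remark 4.1.3.** The construction already gives examples in low dimensions. At $p=3$ we have $\beta_1^5\ne0$ [Rav86]. Hence $Sp(2)$ acts effectively on a very exotic $30$-sphere, and $Sp(2)\times Sp(2)$ on a very exotic $50$-sphere.

### 4.2. Example: the $\beta$-family

Let $p\ge5$. Multiplication by $v_2$ is a self-map of $V(1)$. The class $\beta_t$ is obtained by including the bottom cell, applying this self-map $t$ times, and collapsing onto the top cell. L. Smith [Smi70] proved that $\beta_t\ne0$ for all $t\ge1$.

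**Theorem 4.2.1.** *Let $p\ge5$, $t\ge1$, $n=2t(p^2-1)-2p$ and $r=\lfloor n/2p^2\rfloor$. The $n$-sphere $\Sigma_{\beta_t}$ is very exotic and admits a smooth, effective, topologically linear action of $(C_p)^r$.*

*Proof.* The sphere is very exotic because $\beta_t\neq0$ and $n$ is even. By its definition, $\beta_t$ is the image of $v_2^{\wedge t}$ under a map $V(1)^{\wedge t}\to S^{2p}$.

Let $W$ be the external sum of $r$ copies of $p^2\lambda$. Since $r\le t$, Proposition 3.3.1 and Lemma 2.1.3 show that $\beta_t$ is divisible by $c_W$. We have $\dim W=2p^2r\le n$, so Theorem 2.3.2 applies. ∎

### 4.3. Example: periodic families

Linear growth is not special to the $\beta$-family.

**Theorem 4.3.1.** *Let $p$ be odd, and let $Y$ be a finite spectrum with a self-map $v\colon\Sigma^dY\to Y$, where $d>0$. Fix maps $f\colon S^e\to Y$ and $g\colon Y\to S^0$, and put $x_i=g\,v^if\in\pi_{e+id}$. There is an $\varepsilon>0$ such that, for all large $i$, the sphere $\Sigma_{x_i}$ has $p$-rank of symmetry at least $\varepsilon(e+id)$.*

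*Proof.* Regard $v$ as a homotopy class of the finite ring spectrum $R=DY\wedge Y$. By Proposition 3.3.2, there are positive integers $a$ and $b$ such that $v^a$ is divisible by $c_{b\lambda}$.

Put $n=e+id$ and
$$r=\min\bigl(\lfloor i/a\rfloor,\lfloor n/2b\rfloor\bigr).$$
Let $W$ be the external sum of $r$ copies of $b\lambda$. The class $x_i$ is the image of $(v^a)^rv^{i-ar}$ under a map $R\to S^{-e}$. By Lemma 2.1.3 it is divisible by $c_W$. Since $\dim W\le n$, Theorem 2.3.2 gives an effective action of $(C_p)^r$. Finally, $r/n$ tends to $\min(1/ad,\,1/2b)>0$. ∎

**Corollary 4.3.2.** *For every odd prime $p$ there is an $\varepsilon>0$ such that $\varepsilon n\le R_p(n)\le(n+1)/2$ for all large $n$. If $p\ge5$, any $\varepsilon<1/2p^2$ will do.*

*Proof.* If $(C_p)^r$ acts effectively on an $n$-sphere, then $2r\le n+1$ [Smi60]. This is the upper bound.

For $p\ge5$, the lower bound follows from Theorem 4.2.1, since the dimensions there form an arithmetic progression. For $p=3$, Behrens and Pemmaraju [BP04] constructed a self-map $v_2^9$ of $V(1)$. Its iterates give the nonzero classes $\beta_{9i}$, which lie in even stems. Apply Theorem 4.3.1 to this family. ∎
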